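\documentclass[letterpaper,10pt]{article}
\usepackage[letterpaper,left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CycSp}{\mathbf{CycSp}}
\newcommand{\TCart}{\mathbf{TCart}}
\newcommand{\CartV}{\widehat{\mathbf{Cart}}_p}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\LEq}{\mathrm{LEq}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
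\newcommand{\MapSp}{\mathbf{Map}}
\newcommand{\heart}{\heartsuit}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\newcommand{\xto}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}

\title{Dwork congruences and the cyclotomic $t$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau and Nikolaus which identifies the heart of the $t$-structure on $p$-typical cyclotomic spectra with derived $V$-complete $p$-typical Cartier modules. Both abelian categories have enough projectives, and on either side the maps between free objects turn out to be the homomorphisms of free abelian groups that satisfy Dwork's congruences. The argument makes no use of topological Cartier modules. We also give a short proof of the comparison between those objects and bounded below cyclotomic spectra.

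\paragraph{Mathematics Subject Classification 2020.} 19D55, 14L05, 13F35.
\end{abstract}

\tableofcontents

\section{Introduction}

B\"okstedt, Hsiang, and Madsen~\cite{bhm} built topological cyclic homology out of the cyclotomic structure on topological Hochschild homology. Blumberg--Mandell~\cite{bm} organized such structures into a homotopy theory, and Nikolaus--Scholze~\cite{ns} showed that on a bounded below spectrum they amount to a circle action and Frobenius maps to Tate constructions. Antieau and Nikolaus~\cite{an} then found a $t$-structure on $p$-typical cyclotomic spectra whose heart is a category familiar from the theory of formal groups. They reach the heart by way of a second model for the whole bounded below homotopy theory. In this paper, we compute it directly from its projective objects.

\subsection{Statement of results}

Throughout, $p$ is a prime. By a {\bf Cartier module} we mean an abelian group $M$ with additive operators $F$ and $V$ satisfying $FV=p$. It is {\bf derived $V$-complete} if $M\to\lim_n\mathrm{cofib}(V^n\colon M\to M)$ is an equivalence in the derived category of $\ZZ$. We write $\CartV$ for the category of derived $V$-complete Cartier modules and $\CycSp_p$ for the $\infty$-category of $p$-typical cyclotomic spectra. Our goal is a new proof of the main theorem of Antieau and Nikolaus~\cite[Theorem~1]{an}.

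\begin{maintheorem}[see Theorems~\ref{thm:t} and~\ref{thm:heart}]\label{mt:heart}
There is a $t$-structure on $\CycSp_p$ whose connective objects are those with connective underlying spectrum. Its heart $\CycSp_p^\heart$ is equivalent to $\CartV$.
\end{maintheorem}

As in~\cite{an}, the equivalence carries the homotopy object $\pi_i^\cyc X$ to $\pi_i\TR(X)$ with its usual Frobenius and Verschiebung; see Proposition~\ref{prop:operators} and Lemma~\ref{lem:usual}.

Theorem~\ref{mt:heart} comes down to one calculation. For a set $I$, let $A_I$ be the free abelian group on symbols $e_{i,n}$, where $i\in I$ and $n\geq 0$, and let $\sigma$ be the endomorphism $e_{i,n}\mapsto e_{i,n+1}$. Call a homomorphism $u\colon A_I\to A_J$ a {\bf Dwork map} if
\[
u(e_{i,n})\equiv\sigma u(e_{i,n-1})\pmod{p^n}\qquad\text{for all $i\in I$ and $n\geq 1$.}
\]
The group $A_I$ occurs on both sides of Theorem~\ref{mt:heart}. It is $\pi_0$ of the cyclotomic spectrum
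\[
P_I=\bigoplus_{i\in I}\bigoplus_{n\geq 0}\Sigma^\infty_+(S^1/C_{p^n}),
\]
and it is the cokernel of $V$ on the free object $E_I=A_I[[V]]$ of $\CartV$.

\begin{maintheorem}[see Corollaries~\ref{cor:top} and~\ref{cor:alg}]\label{mt:dwork}
For all sets $I$ and $J$, taking $\pi_0$ and taking the cokernel of $V$ give bijections
\[
\pi_0\Map_{\CycSp_p}(P_I,P_J)\xto{\ \iso\ }\{\text{Dwork maps $A_I\to A_J$}\}\xleftarrow{\ \iso\ }\Hom_{\CartV}(E_I,E_J).
\]
\end{maintheorem}

In~\cite{an}, Theorem~\ref{mt:heart} is deduced from a comparison with the $\infty$-category $\TCart_p$ of topological Cartier modules~\cite[Theorem~9]{an}. We do not need that comparison, but we recover it afterwards. A superscript minus sign denotes bounded below objects.

\begin{maintheorem}[see Theorem~\ref{thm:tcart}]\label{mt:tcart}
The functor $\TR\colon\CycSp_p^-\to\TCart_p^-$ is right adjoint to $(-)/V$, fully faithful, and $t$-exact. An object $M\in\TCart_p^-$ lies in its essential image if and only if every $\pi_iM$ is derived $V$-complete.
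\end{maintheorem}

\subsection{Idea of proofs: ghost coordinates}

Let $P$ be $P_I$ for a one-element set $I$. It corepresents $\TR$, and the Tate orbit lemma shows that $\TR$ preserves connective objects. Hence $\pi_0^\cyc P$ is a projective generator of the heart. An abelian category with enough projectives can be rebuilt from them, so Theorem~\ref{mt:heart} follows from Theorem~\ref{mt:dwork}.

The effect of a map $P\to P_J$ on $\pi_0$ is a sequence $(w_n)$ in $A_J$, its ghost coordinates. The Frobenius of $P_J$ lifts to homotopy fixed points, and a triangular change of variables then shows that maps $P\to P_J$ are classified by arbitrary sequences $(a_n)$ in $A_J$, with
\begin{equation}\label{eq:ghost}
w_0=a_0,\qquad w_n-\sigma w_{n-1}=p^na_n\quad(n\geq 1).
\end{equation}
The same equations compute $F^nx$ modulo $V$ for a power series $x=\sum V^na_n$ in $E_J$. This is Theorem~\ref{mt:dwork}.

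For comparison, the proof in~\cite[Section~3]{an} constructs $\TCart_p$, computes its mapping spectra, and gives it a $t$-structure. It then lifts $\TR$ to a right adjoint with values in $\TCart_p$, using a result of Krause--Nikolaus~\cite{kn}, analyzes the unit and the counit, and compares two notions of $V$-completeness. A second proof~\cite[Section~5]{an} obtains the adjunction from genuine equivariant homotopy theory, and Antieau--Riggenbach~\cite{ar} adapt the approach by topological Cartier modules to synthetic spectra. We know of no earlier proof which avoids these objects. None of the steps just listed occurs in our proof of Theorem~\ref{mt:heart}. In particular, we neither construct a Verschiebung on $\TR$ beforehand nor verify that $\pi_*\TR$ is derived $V$-complete. Both come out of the equivalence.

Most of the individual ingredients are known, and we include their proofs. The corepresentability of $\TR$ is due to Blumberg--Mandell~\cite{bm}, and in the Nikolaus--Scholze setting to McCandless~\cite{mcc}; see also~\cite{kmn}. The splitting of $\TR$ in the presence of a Frobenius lift is a form of the tom Dieck splitting. It appears in~\cite[Section~4.1]{an}, as does the construction $A[[V]]$. Ghost coordinates on $\pi_0\TR$ go back to Hesselholt--Madsen~\cite{hm}; they are combined with the tom Dieck splitting in~\cite[Section~9]{clmpz} and with free resolutions in~\cite{dknp}. The congruences are an additive version of Dwork's lemma~\cite[Lemma~1.1]{hes}. Classifying objects by mapping a generator into them is the method of classical Cartier theory~\cite{zink}. The closest use of it in the present subject is by Bals~\cite{bals}, who computes the homotopy groups of the endomorphism ring of the compact generator of $\TCart_p$, following~\cite[Remark~3.13]{an}. Our contribution is to apply the method to $\CycSp_p^\heart$ itself and to match the two categories of projectives inside abelian groups.

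For Theorem~\ref{mt:tcart}, we start from the description of topological Cartier modules as pullback squares in~\cite[Remark~3.12]{an}. We observe that in the bounded below case such a square is just a map of cyclotomic spectra, with a Frobenius lift on the source, which has certain properties. The adjunction is then formal.

\paragraph{Outline.} Section~\ref{sec:t} constructs the $t$-structure and the projective objects of its heart. Section~\ref{sec:heart} proves Theorems~\ref{mt:heart} and~\ref{mt:dwork}. Section~\ref{sec:tcart}, on which the earlier sections do not depend, proves Theorem~\ref{mt:tcart}. Appendix~\ref{sec:background} states the general categorical facts that we use.

\paragraph{Conventions.} We use the language of $\infty$-categories~\cite{htt,ha}. As in~\cite{an}, a ($p$-typical) cyclotomic spectrum is an object $X$ of $\Cscr=\Sp^{BS^1}$ with a map $\varphi\colon X\to X^{tC_p}$ in $\Cscr$, where $S^1/C_p$ is identified with $S^1$. Thus $\CycSp_p$ is the lax equalizer $\LEq(\id,(-)^{tC_p})$. Nothing is implicitly $p$-completed.

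\paragraph{Notation.} Mapping spaces are denoted by $\Map$ and mapping spectra by $\MapSp$. For cyclotomic spectra $X$ and $Y$, we put $[X,Y]=\pi_0\Map_{\CycSp_p}(X,Y)$, and $\pi_iX$ is the homotopy group of the underlying spectrum. When $I$ has one element we drop it from the notation and write $P$, $E$, $e_n$, and so on.

\section{The cyclotomic $t$-structure}\label{sec:t}

This section sets up the $t$-structure and shows that its heart has enough projectives.

\subsection{Norms and the $t$-structure}

Let $\rho^*\colon\Cscr\to\Cscr$ be restriction along the $p$th power map of $S^1$. Its left adjoint is $L=(-)_{hC_p}$ and its right adjoint is $R=(-)^{hC_p}$, so that $L^nX=X_{hC_{p^n}}$ and $R^nX=X^{hC_{p^n}}$. With $T=(-)^{tC_p}$, there is a natural fiber sequence
\[
LX\xto{\Nm}RX\xto{\can}TX
\]
in $\Cscr$. The adjunctions give natural maps of underlying spectra $q\colon X\to LX$ and $\iota\colon RX\to X$, with iterates $q^n\colon X\to L^nX$ and $\iota^n\colon R^nX\to X$. Since $S^1$ is connected, $C_p$ acts trivially on $\pi_*X$. Hence $\iota\circ\Nm\circ q$, which is the sum of the elements of $C_p$, is multiplication by $p$ on $\pi_*X$. Also, if $X$ is connective, then so is $L^nX$, and $q^n$ is an isomorphism on $\pi_0$.

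Our one input that is not general theory is the {\bf Tate orbit lemma}~\cite[Lemma~I.2.1]{ns}: if $X$ is a bounded below spectrum with $C_{p^2}$-action, then $(X_{hC_p})^{t(C_{p^2}/C_p)}\we 0$. In our notation, $TLX\we 0$ for every bounded below $X\in\Cscr$.

\begin{lemma}\label{lem:norm}
Let $X\in\Cscr$ be bounded below and let $n\geq 1$. There is a fiber sequence
\[
L^nX\xto{N_n}R^nX\xto{R^{n-1}(\can)}R^{n-1}TX
\]
in $\Cscr$ such that $\iota^nN_nq^n$ is multiplication by $p^n$ on $\pi_*X$.
\end{lemma}

\begin{proof}
Put $N_0=\id$ and $N_n=R(N_{n-1})\circ\Nm_{L^{n-1}X}$. Then $N_n$ is the composite of norm maps
\[
L^nX\to RL^{n-1}X\to\cdots\to R^{n-1}LX\xto{R^{n-1}(\Nm)}R^nX,
\]
all but the last of which are equivalences by the Tate orbit lemma. This gives the fiber sequence. Naturality of $\iota$ gives $\iota^nN_nq^n\we\iota^{n-1}N_{n-1}(\iota\circ\Nm\circ q)q^{n-1}$, and the second claim follows by induction.
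\end{proof}

The next lemma is needed only for left completeness and in Section~\ref{sec:tcart}.

\begin{lemma}\label{lem:products}
The functor $T$ preserves products, and hence limits of towers, of uniformly bounded below objects.
\end{lemma}

\begin{proof}
As $R$ preserves all limits, it suffices to treat $L$, and we may assume that the objects are connective. Choose a CW structure on $BC_p$ with finite skeleta. The colimit over the $d$-skeleton is finite, so it commutes with products, and on connective objects it has the same homotopy groups as $L$ in degrees less than $d$. Now let $d$ grow.
\end{proof}

The existence of the $t$-structure is formal, and here we argue as in~\cite[Theorem~2.1]{an}.

\begin{theorem}\label{thm:t}
The cyclotomic spectra with connective underlying spectrum are the connective objects of a $t$-structure on $\CycSp_p$. It is accessible, left complete, and compatible with the tensor product.
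\end{theorem}

\begin{proof}
The functors $L$ and $R$ are adjoints, so they and their cofiber $T$ are exact and accessible. By Recollection~\ref{rec:leq}, $\CycSp_p$ is stable and presentable, and the forgetful functor to $\Sp$ is conservative and preserves colimits. The preimage of $\Sp_{\geq 0}$ is therefore presentable~\cite[5.5.3.13]{htt} and closed under colimits and extensions. It is closed under products by Lemma~\ref{lem:products} and Recollection~\ref{rec:leq}, and an object which is $n$-connective for all $n$ is zero. Now apply Recollection~\ref{rec:t}. Finally, the unit and the tensor product are formed on underlying spectra~\cite[Construction~IV.2.1]{ns}, so the unit is connective, as is any tensor product of connective objects.
\end{proof}

\subsection{A projective generator}

\begin{definition}\label{def:tr}
For $X\in\CycSp_p$, let $\TR(X)\in\Cscr$ be the fiber of the map
\[
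\delta\colon\prod_{n\geq 0}R^nX\to\prod_{n\geq 0}R^nTX,\qquad\delta_n=R^n(\can)\circ\pr_{n+1}-R^n(\varphi)\circ\pr_n.
\]
This is the iterated pullback $X\times_{TX}RX\times_{RTX}R^2X\times\cdots$ used in~\cite{an}. For $x\in\pi_0\TR(X)$, let $x_n$ be its image in $\pi_0R^nX$. The {\bf ghost coordinates} of $x$ are the classes $w_n(x)=\iota^n(x_n)\in\pi_0X$.
\end{definition}

A {\bf Frobenius lift} on a cyclotomic spectrum $X$ is a map $\psi\colon X\to RX$ in $\Cscr$ together with a homotopy $\varphi\we\can\circ\psi$. Given one, we write $\sigma$ for the endomorphism of $\pi_0X$ induced by $\iota\psi$.

\begin{construction}
Let $S_0=\Sigma^\infty_+S^1$ be the free object of $\Cscr$ on one generator and let $S_n=(\rho^*)^nS_0=\Sigma^\infty_+(S^1/C_{p^n})$. Put $P=\bigoplus_{n\geq 0}S_n$. The units $S_n\to R\rho^*S_n=RS_{n+1}$ assemble to a map $\psi\colon P\to RP$, and we make $P$ a cyclotomic spectrum by setting $\varphi=\can\circ\psi$. For a set $I$, let $P_I$ be the coproduct of $I$ copies of $P$, with the induced Frobenius lift.

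The spectrum $P_I$ is connective and $\pi_0P_I=A_I$, where $e_{i,n}$ is the class of a point in the $i$th copy of $S_n$. By the triangle identity, $\sigma e_{i,n}=e_{i,n+1}$, in agreement with the introduction.
\end{construction}

\begin{lemma}\label{lem:corep}
There is a natural equivalence of spectra $\MapSp_{\CycSp_p}(P,X)\we\TR(X)$. The map $P\to X$ corresponding to $x\in\pi_0\TR(X)$ sends $e_n$ to $w_n(x)$.
\end{lemma}

\begin{proof}
By Recollection~\ref{rec:leq} and the naturality of $\can$, the mapping spectrum is the fiber of
\[
\MapSp_\Cscr(P,X)\to\MapSp_\Cscr(P,TX),\qquad g\mapsto\can\circ R(g)\circ\psi-\varphi\circ g.
\]
By adjunction $\MapSp_\Cscr(S_n,Y)\we R^nY$ for all $Y\in\Cscr$, and the restriction of $R(g)\circ\psi$ to $S_n$ is the adjoint of the restriction of $g$ to $S_{n+1}$. So the displayed map is $\delta$. The map $S_n\to X$ adjoint to $x_n\colon S_0\to R^nX$ is $\iota^n\circ x_n$ on underlying spectra, which gives the second claim.
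\end{proof}

\begin{proposition}\label{prop:exact}
The functor $\TR\colon\CycSp_p\to\Sp$ is $t$-exact. If $X$ is connective, then $w_0\colon\pi_0\TR(X)\to\pi_0X$ is surjective.
\end{proposition}

\begin{proof}
Left $t$-exactness holds because $P$ is connective. Let $\TR^{n+1}(X)$ be the fiber of
\[
(\delta_0,\ldots,\delta_{n-1})\colon\prod_{k\leq n}R^kX\to\prod_{k<n}R^kTX.
\]
Then $\TR^1(X)=X$ and $\TR(X)\we\lim_n\TR^n(X)$. The fiber of $\TR^{n+1}(X)\to\TR^n(X)$ is that of $R^{n-1}(\can)$, so for bounded below $X$, Lemma~\ref{lem:norm} gives fiber sequences
\begin{equation}\label{eq:tower}
L^nX\to\TR^{n+1}(X)\to\TR^n(X)
\end{equation}
in $\Cscr$. If $X$ is connective, it follows that the tower consists of connective spectra and that its maps are surjective on $\pi_0$. By the Milnor sequence, the limit is connective and its $\pi_0$ surjects onto $\pi_0X$.
\end{proof}

Put $G_I=\pi_0^\cyc P_I$. Since $\TR$ is $t$-exact and $P_I$ is connective, for every $X\in\CycSp_p$ we have
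\begin{equation}\label{eq:hom}
\Hom_{\CycSp_p^\heart}(G_I,\pi_0^\cyc X)\iso[P_I,\pi_0^\cyc X]\iso\bigl(\pi_0\TR(X)\bigr)^I\iso[P_I,X].
\end{equation}
Read from right to left, this isomorphism applies the functor $\pi_0^\cyc$.

\begin{corollary}\label{cor:proj}
The objects $G_I$ are projective in $\CycSp_p^\heart$, every object of the heart is a quotient of one of them, and $\pi_0^\cyc\colon[P_I,P_J]\to\Hom(G_I,G_J)$ is bijective.
\end{corollary}

\begin{proof}
The first and last claims follow from~\eqref{eq:hom}, because a $t$-exact functor is exact on hearts. Given $Y$ in the heart, take $I=[P,Y]$. The tautological map $P_I\to Y$ is surjective on $\pi_0$ by Lemma~\ref{lem:corep} and Proposition~\ref{prop:exact}. Its fiber is thus connective, so $G_I\to Y$ is an epimorphism.
\end{proof}

\section{The heart}\label{sec:heart}

We now compute the maps between free objects, first in topology and then in algebra. For a $p$-torsion free abelian group $A$ with an endomorphism $\sigma$, put
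\[
D(A)=\{(w_n)\in A^\NN : w_n\equiv\sigma w_{n-1}\bmod p^n\text{ for all }n\geq 1\}.
\]
The equations~\eqref{eq:ghost} define a bijection $(a_n)\mapsto(w_n)$ from $A^\NN$ to $D(A)$. A Dwork map $u\colon A_I\to A_J$ is the same as a family of elements $(u(e_{i,n}))_n$ of $D(A_J)$, indexed by $i\in I$.

\subsection{Ghost coordinates for cyclotomic spectra}

\begin{proposition}\label{prop:dwork}
Let $X$ be a connective cyclotomic spectrum with a Frobenius lift $\psi$, and assume that $A=\pi_0X$ is $p$-torsion free. Then the ghost coordinates give a bijection $\pi_0\TR(X)\to D(A)$.
\end{proposition}

\begin{proof}
Let $s$ be the self-map of $\prod_nR^nX$ with components
\[
s_0=\pr_0,\qquad s_n=\pr_n-R^{n-1}(\psi)\circ\pr_{n-1}\quad(n\geq 1).
\]
It is an equivalence, since on homotopy groups the equation $s(x)=y$ has a unique solution by recursion on $n$. From $\varphi\we\can\circ\psi$ we get $\delta_{n-1}\we R^{n-1}(\can)\circ s_n$. Thus $s$ identifies $\TR(X)$ with the product of $X$ and the fibers of the maps $R^{n-1}(\can)$ for $n\geq 1$. By Lemma~\ref{lem:norm}, this product is $\prod_{n\geq 0}L^nX$. On $\pi_0$ we obtain a bijection $x\mapsto(a_n)$ from $\pi_0\TR(X)$ to $A^\NN$ such that
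\[
x_0=a_0,\qquad x_n-R^{n-1}(\psi)(x_{n-1})=N_nq^n(a_n)\quad(n\geq 1).
\]
Apply $\iota^n$. We have $\iota^n\circ R^{n-1}(\psi)\we\iota\psi\circ\iota^{n-1}$ by naturality and $\iota^nN_nq^n=p^n$ by Lemma~\ref{lem:norm}, so the result is~\eqref{eq:ghost} with $w_n=w_n(x)$.
\end{proof}

\begin{corollary}\label{cor:top}
The functor $\pi_0$ maps $[P_I,P_J]$ bijectively onto the set of Dwork maps $A_I\to A_J$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:corep}, an element of $[P_I,P_J]$ is a family of classes $x^{(i)}\in\pi_0\TR(P_J)$, and it sends $e_{i,n}$ to $w_n(x^{(i)})$. Apply Proposition~\ref{prop:dwork} to $P_J$.
\end{proof}

\subsection{Ghost coordinates for Cartier modules}\label{sub:alg}

The fiber of $M\to\lim_n\mathrm{cofib}(V^n)$ is the derived limit of $\cdots\xto{V}M\xto{V}M$. A Cartier module $M$ is therefore derived $V$-complete exactly when
\begin{equation}\label{eq:complete}
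M^\NN\to M^\NN,\qquad(m_n)\mapsto(m_n-Vm_{n+1})
\end{equation}
is bijective. Products of abelian groups are exact, so this condition passes to kernels, cokernels, and extensions. In particular, $\CartV$ is abelian and its epimorphisms are the surjections.

For an abelian group $A$ with an endomorphism $\sigma$, let $A[[V]]$ be the group of formal series $\sum_{n\geq 0}V^na_n$ with $a_n\in A$. It is a Cartier module, with the evident operator $V$ and with
\[
F(a+Vx)=\sigma a+px\qquad(a\in A,\ x\in A[[V]]).
\]
The constant term identifies the cokernel of $V$ with $A$. The module $A[[V]]$ is derived $V$-complete, the inverse of~\eqref{eq:complete} being $(y_n)\mapsto(\sum_kV^ky_{n+k})$.

\begin{lemma}\label{lem:free}
Let $M\in\CartV$. Every homomorphism $u\colon A\to M$ with $u\sigma=Fu$ extends uniquely to a map of Cartier modules $A[[V]]\to M$.
\end{lemma}

\begin{proof}
Given $x=\sum V^na_n$, let $(m_n)$ be the unique solution in $M$ of $m_n-Vm_{n+1}=u(a_n)$, and set $\tilde u(x)=m_0$. Any extension of $u$ carries the tails $\sum_kV^ka_{n+k}$ to a solution, so it must be $\tilde u$. The uniqueness of solutions shows that $\tilde u$ is additive and that $\tilde u(a+Vx)=u(a)+V\tilde u(x)$. Hence $\tilde u$ extends $u$ and commutes with $V$. It commutes with $F$ because
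\[
\tilde uF(a+Vx)=u(\sigma a)+p\tilde u(x)=F\bigl(u(a)+V\tilde u(x)\bigr).\qedhere
\]
\end{proof}

Put $E_I=A_I[[V]]$. As $A_I$ is the free $\ZZ[\sigma]$-module on the $e_{i,0}$, evaluation at these elements gives $\Hom(E_I,M)\iso M^I$ for $M\in\CartV$. So the $E_I$ are projective in $\CartV$, and every object is a quotient of one of them.

\begin{corollary}\label{cor:alg}
Passing to the cokernel of $V$ maps $\Hom(E_I,E_J)$ bijectively onto the set of Dwork maps $A_I\to A_J$.
\end{corollary}

\begin{proof}
For $x=\sum V^na_n\in E_J$, define $(w_n)$ by~\eqref{eq:ghost}. Induction on $n$ gives
\[
F^nx=w_n+\sum_{k\geq 1}V^kp^na_{n+k}.
\]
Thus $x\mapsto(F^nx\bmod V)_n$ is a bijection $E_J\to D(A_J)$. A map $E_I\to E_J$ is a family of elements $x^{(i)}\in E_J$, and it sends $e_{i,n}=F^ne_{i,0}$ to $F^nx^{(i)}$.
\end{proof}

\subsection{The equivalence}

We can now finish the proof of Theorem~\ref{mt:heart}.

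\begin{theorem}\label{thm:heart}
There is an equivalence $\Psi\colon\CycSp_p^\heart\to\CartV$ with $\Psi(G_I)=E_I$.
\end{theorem}

\begin{proof}
By Corollaries~\ref{cor:proj},~\ref{cor:top}, and~\ref{cor:alg}, both $\Hom(G_I,G_J)$ and $\Hom(E_I,E_J)$ are identified with the group of Dwork maps $A_I\to A_J$. The identifications are induced by additive functors, so they respect sums, identities, and composition. Hence the full subcategories on the $G_I$ and on the $E_I$ are equivalent. Each consists of projectives, and each has every object of the ambient abelian category as a quotient. By Lemma~\ref{lem:freyd}, the equivalence extends to the abelian categories.
\end{proof}

The functor $\Psi$ can be made explicit.

\begin{proposition}\label{prop:operators}
On $\CycSp_p$, and on any full subcategory containing $P$, the functor $\pi_0\TR$ has unique natural endomorphisms $F$ and $V$ such that
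\begin{equation}\label{eq:operators}
w_nF=w_{n+1},\qquad w_0V=0,\qquad w_{n+1}V=pw_n\qquad(n\geq 0).
\end{equation}
With these operators on $\pi_i\TR(X)=\pi_0\TR(X[-i])$, there is a natural isomorphism of Cartier modules $\pi_i\TR(X)\iso\Psi(\pi_i^\cyc X)$.
\end{proposition}

\begin{proof}
By the Yoneda lemma, a natural endomorphism is precomposition with an element of $[P,P]$. The equations~\eqref{eq:operators} say that this element acts on $\pi_0P$ by $e_n\mapsto e_{n+1}$ in the case of $F$, and by $e_0\mapsto 0$, $e_{n+1}\mapsto pe_n$ in the case of $V$. These are the Dwork maps induced by the endomorphisms $e_0\mapsto Fe_0$ and $e_0\mapsto Ve_0$ of $E$. Existence and uniqueness now follow from Corollary~\ref{cor:top}. For the last claim we may take $i=0$. By~\eqref{eq:hom},
\[
\pi_0\TR(X)\iso\Hom(G,\pi_0^\cyc X)\iso\Hom(E,\Psi(\pi_0^\cyc X))\iso\Psi(\pi_0^\cyc X),
\]
and on the right, precomposition with those two endomorphisms of $E$ is the action of $F$ and $V$.
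\end{proof}

\section{Topological Cartier modules}\label{sec:tcart}

This section proves Theorem~\ref{mt:tcart}. We first recall the definitions from~\cite[Section~3]{an}. Write $\Ar=\Fun(\Delta^1,\Cscr)$.

A {\bf topological Cartier module} is an object $M\in\Cscr$ with a factorization $LM\xto{V}M\xto{F}RM$ of the norm. More precisely, $\TCart_p$ is the equalizer of the two exact functors $\Fun(\Delta^2,\Cscr)\rightrightarrows\Ar$ which send $M_0\to M_1\to M_2$ to the composite $M_0\to M_2$ and to the norm of $M_1$. It is a stable $\infty$-category. The maps $Vq$ and $\iota F$ make each $\pi_iM$ a Cartier module. Connectivity and coconnectivity, and hence $t$-exactness of a functor to $\TCart_p$, refer to underlying spectra.

Let $\pi\colon M\to M/V$ be the cofiber of $V$. The map $F$ induces a map $M/V\to TM$ of cofibers, and composing it with $T\pi$ makes $M/V$ a cyclotomic spectrum.

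\subsection{Frobenius lifts}

Let $\CycSp_p^\Fr=\LEq(\id,R)$ be the $\infty$-category of objects $M\in\Cscr$ with a map $F\colon M\to RM$. Composition with $\can$ defines a functor $U\colon\CycSp_p^\Fr\to\CycSp_p$. The adjunction below is due to Krause--Nikolaus~\cite[Proposition~10.3]{kn}, and the other two claims appear in~\cite[Section~3.3]{an}.

\begin{lemma}\label{lem:adjoint}
The functor $U$ has right adjoint $\TR$, where $F\colon\TR(X)\to R\TR(X)$ omits the zeroth factors in Definition~\ref{def:tr}. The counit $\pi\colon\TR(X)\to X$ is given by $\pr_0$, and its structure of a cyclotomic map is a pullback square
\[
\xymatrix{
\TR(X)\ar[r]^-F\ar[d]_\pi&R\TR(X)\ar[d]^{T\pi\circ\can}\\
X\ar[r]^-\varphi&TX.}
\]
If $X$ is bounded below, then $T\pi$ is an equivalence.
\end{lemma}

\begin{proof}
For $Y\in\Cscr$, let $KY=\prod_{n\geq 0}R^nY$, with $F\colon KY\to RKY\we\prod_{n\geq 1}R^nY$ the projection. For $M\in\CycSp_p^\Fr$, Recollection~\ref{rec:leq} presents $\MapSp_{\CycSp_p^\Fr}(M,KY)$ as the fiber of $(g_n)\mapsto(g_{n+1}-R(g_n)F)$ on $\prod_n\MapSp_\Cscr(M,R^nY)$. By recursion, as for the map $s$ in Proposition~\ref{prop:dwork}, $(g_n)\mapsto g_0$ is an equivalence from this fiber to $\MapSp_\Cscr(M,Y)$. So $K$ is right adjoint to the forgetful functor.

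Now $\MapSp_{\CycSp_p}(UM,X)$ is, naturally in $M$, the fiber of
\[
\MapSp_\Cscr(M,X)\to\MapSp_\Cscr(M,TX),\qquad g\mapsto\can\circ R(g)\circ F-\varphi\circ g.
\]
By the Yoneda lemma, this transformation is induced by a map $KX\to KTX$ in $\CycSp_p^\Fr$. Its zeroth component is the value at $g=\pr_0$, namely $\delta_0$. Since $\delta_{n+1}=R(\delta_n)F$, the map is $\delta$. Its fiber $\TR(X)$ therefore represents $\MapSp_{\CycSp_p}(U(-),X)$, and the counit consists of $\pr_0$ and the nullhomotopy of $\delta_0$ on the fiber.

Splitting off the zeroth factors writes $\delta$ as a map $X\times RKX\to TX\times RKTX$ whose second component is $R(\delta)$ on $RKX$. Taking the fiber of that component first exhibits $\TR(X)$ as the fiber of $\can\circ R\pi-\varphi\colon X\times R\TR(X)\to TX$. As $\can\circ R\pi\we T\pi\circ\can$, the square is a pullback.

Finally, let $X$ be bounded below. The fiber of $\pi$ is the limit of the fibers of $\TR^n(X)\to X$. By~\eqref{eq:tower}, these are finite extensions of objects $L^kX$ with $k\geq 1$. They are uniformly bounded below and killed by $T$, so $T$ kills their limit by Lemma~\ref{lem:products}.
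\end{proof}

\subsection{Topological Cartier modules as maps of cyclotomic spectra}

Let $\Dscr$ be the comma $\infty$-category of triples $(M,X,\pi)$, where $M\in\CycSp_p^\Fr$, $X\in\CycSp_p$, and $\pi\colon UM\to X$ is a map of cyclotomic spectra. Call a triple {\bf cartesian} if $M$ and $X$ are bounded below, $T\pi$ is an equivalence, and the right-hand square below is a pullback.
\begin{equation}\label{eq:squares}
\vcenter{\xymatrix{
M\ar[r]^-F\ar[d]_\pi&RM\ar[d]^{\can}&&M\ar[r]^-F\ar[d]_\pi&RM\ar[d]^{T\pi\circ\can}\\
X\ar[r]&TM&&X\ar[r]^-\varphi&TX}}
\end{equation}

\begin{proposition}\label{prop:triples}
The construction $M\mapsto(M,M/V,\pi)$ is an equivalence from $\TCart_p^-$ to the full subcategory of cartesian triples in $\Dscr$.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the endofunctors of $\Ar$ which send $\pi\colon M\to X$ to the right edges of the two squares in~\eqref{eq:squares}:
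\[
a(\pi)=(RM\to TM),\qquad b(\pi)=(RM\to TX).
\]
Then $\LEq(\id,a)$ and $\LEq(\id,b)$ are the $\infty$-categories of commutative squares of these two shapes. For arrows $\pi\colon M\to X$ and $\pi'\colon M'\to X'$, there is a natural equivalence
\[
\Map_\Ar(\pi,b(\pi'))\we\Map_\Ar(\pi,T\pi')\times_{\Map_\Cscr(M,TM')}\Map_\Cscr(M,RM').
\]
So a map $\pi\to b(\pi)$ is a structure of cyclotomic map on $\pi$ together with a Frobenius lift on its source, and likewise for morphisms. That is, $\LEq(\id,b)\we\Dscr$.

Since $\Cscr$ is stable, $\Fun(\Delta^2,\Cscr)$ is equivalent to the $\infty$-category of pullback squares in $\Cscr$. The equivalence sends $M_0\to M_1\to M_2$ to the square with vertical edges $M_1\to M_1/M_0$ and $M_2\to M_2/M_0$, and its inverse takes vertical fibers. Identifying $M_0\to M_2$ with the norm of $M_1$ is the same as identifying $M_2\to M_2/M_0$ with $\can\colon RM_1\to TM_1$. Hence $\TCart_p$ is the full subcategory of $\LEq(\id,a)$ on the pullback squares, with $X=M/V$.

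The map $T\pi$ defines a natural transformation $a\to b$, and so a functor $\LEq(\id,a)\to\LEq(\id,b)$ over $\Ar$. Over the full subcategory of those $\pi$ for which $T\pi$ is an equivalence, the transformation is invertible, and therefore so is the functor. It remains to note that if $M\in\TCart_p^-$, then $M/V$ is bounded below and $T\pi$ is an equivalence, since its fiber $TLM$ vanishes.
\end{proof}

For bounded below $X$, the triple $(\TR(X),X,\pi)$ is cartesian by Proposition~\ref{prop:exact} and Lemma~\ref{lem:adjoint}. This makes $\TR$ a functor $\CycSp_p^-\to\TCart_p^-$. The Verschiebung is the map $(0,\Nm)$ into the pullback of Lemma~\ref{lem:adjoint}, as in~\cite[Construction~3.18]{an}.

\begin{lemma}\label{lem:usual}
For $X\in\CycSp_p^-$, the operators $\iota F$ and $Vq$ on $\pi_i\TR(X)$ are those of Proposition~\ref{prop:operators}. In particular, the Cartier module $\pi_i\TR(X)$ is derived $V$-complete.
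\end{lemma}

\begin{proof}
After shifting we may take $i=0$. The operators are natural, so it suffices to check~\eqref{eq:operators}. The first equation holds because $R(\pr_n)\circ F\we\pr_{n+1}$, and the second because $\pi V\we 0$. The third follows from the first, since $\iota FVq\we\iota\circ\Nm\circ q$ acts by $p$.
\end{proof}

\begin{theorem}\label{thm:tcart}
The functor $\TR\colon\CycSp_p^-\to\TCart_p^-$ is a fully faithful $t$-exact right adjoint of $(-)/V$. Its essential image consists of the objects with derived $V$-complete homotopy groups.
\end{theorem}

\begin{proof}
The space of maps in $\Dscr$ from $(M,X,\pi)$ to $(\TR(Y),Y,\pi)$ is
\[
\Map_{\CycSp_p^\Fr}(M,\TR(Y))\times_{\Map_{\CycSp_p}(UM,Y)}\Map_{\CycSp_p}(X,Y),
\]
and its projection to $\Map_{\CycSp_p}(X,Y)$ is an equivalence by Lemma~\ref{lem:adjoint}. By Proposition~\ref{prop:triples}, it follows that $\TR$ is right adjoint to $(-)/V$ with invertible counit. So it is fully faithful. It is $t$-exact by Proposition~\ref{prop:exact}, and its values have derived $V$-complete homotopy groups by Lemma~\ref{lem:usual}.

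Conversely, let $M\in\TCart_p^-$ have derived $V$-complete homotopy groups, and let $N$ be the fiber of the unit $M\to\TR(M/V)$. Then $N$ is bounded below, and its homotopy groups are derived $V$-complete by the closure properties in Section~\ref{sub:alg}. Since the counit is invertible, $N/V\we 0$, which says that $V\colon LN\to N$ is an equivalence. If $N$ is $d$-connective, then $q$ is an isomorphism on $\pi_d$, so the operator $V$ on $\pi_dN$ is bijective. For any $m\in\pi_dN$, the sequence $(V^{-n}m)_n$ then lies in the kernel of~\eqref{eq:complete}, so $m=0$. By induction on $d$, we conclude that $N\we 0$.
\end{proof}

\begin{remark}
If $Y\in\CycSp_p^\heart$ and $M=\Psi(Y)$, then $\TR(Y)$ is the discrete spectrum $M$. The equivalence $\TR(Y)/V\we Y$ thus recovers the description in~\cite{an} of $Y$ as the cofiber of $V\colon M_{hC_p}\to M$.
\end{remark}

\appendix

\section{Categorical background}\label{sec:background}

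\begin{recollection}[{\cite[Proposition~II.1.5]{ns}}]\label{rec:leq}
Let $H$ be an exact accessible endofunctor of a presentable stable $\infty$-category $\mathcal{E}$. The lax equalizer $\LEq(\id,H)$ is the $\infty$-category of objects $X\in\mathcal{E}$ with a map $h_X\colon X\to HX$. It is presentable and stable. The forgetful functor to $\mathcal{E}$ is exact and conservative and preserves colimits. It also preserves the limit of any diagram whose limit in $\mathcal{E}$ is preserved by $H$. The mapping spectrum from $X$ to $Y$ is naturally the fiber of
\[
\MapSp_{\mathcal{E}}(X,Y)\to\MapSp_{\mathcal{E}}(X,HY),\qquad g\mapsto H(g)\circ h_X-h_Y\circ g.
\]
\end{recollection}

\begin{recollection}[{\cite[1.4.4.11 and 1.2.1.19]{ha}}]\label{rec:t}
In a presentable stable $\infty$-category, a presentable full subcategory which is closed under colimits and extensions is the connective part of an accessible $t$-structure. If it is also closed under countable products, and if every object which is $n$-connective for all $n$ is zero, then the $t$-structure is left complete.
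\end{recollection}

The following lemma is classical; see~\cite{freyd}.

\begin{lemma}\label{lem:freyd}
For $k=1,2$, let $\Ascr_k$ be an abelian category and $\Pscr_k\subseteq\Ascr_k$ a full additive subcategory of projective objects such that every object of $\Ascr_k$ is a quotient of an object of $\Pscr_k$. Then every additive equivalence $\Pscr_1\we\Pscr_2$ extends to an equivalence $\Ascr_1\we\Ascr_2$.
\end{lemma}

\begin{proof}
Consider the category whose objects are arrows $d\colon Q_1\to Q_0$ in $\Pscr_k$ and whose morphisms $d\to d'$ are commutative squares, taken modulo those for which $Q_0\to Q_0'$ factors through $d'$. It depends only on $\Pscr_k$, which it contains as the arrows $0\to Q_0$. The cokernel is a functor from this category to $\Ascr_k$, and it is essentially surjective by hypothesis. By projectivity, every map of cokernels lifts to a square, and a square induces zero exactly when $Q_0\to Q_0'$ factors through $d'$. So the functor is an equivalence.
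\end{proof}

\end{document}
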